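\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tri}{$\triangleright$}
\newcommand{\step}[1]{\smallskip\noindent\underline{\emph{Step #1:}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{addendum}[thm]{Addendum}
\newtheorem{setting}{Setting}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title{Local Flexibility for Underdetermined Partial Differential Equations}
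\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of B\"ar and Hanke, a deformation of a solution of an open differential relation of order $k$, given near a closed set and fixing the $(k-1)$-jet along it, extends to the whole manifold. We generalize this to relations that are not open: besides the open condition, a nonlinear system of differential equations is preserved exactly. Its linearization must have no complex characteristics and no local cokernel. The closed set is arbitrary. The extension has the prescribed $k$-jet along all of it, and the prescribed germ wherever the complement satisfies a cone condition. Counterexamples show that none of these three conditions can be omitted.

As an application we deform Riemannian metrics into a local normal form while keeping both their scalar curvature function and their strict sectional curvature bounds.
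\end{abstract}

\maketitle

\section{Introduction}

Open partial differential relations owe much of their flexibility to the fact that they tolerate the errors made in cutting off a solution. A strong form of this principle is the local flexibility lemma. It was stated by Gromov \cite[Section~2.2.7~(H')]{Gr} and proved, for arbitrary closed sets, by B\"ar and Hanke \cite[Theorem~1.2]{BH}. If a solution of an open relation of order $k$ is deformed near a closed set $V_0$, and its $(k-1)$-jet does not move along $V_0$, then some global deformation has the same germ along $V_0$. The lemma has become a tool for boundary problems in Riemannian geometry \cite{BH2,Fr}, and it has an equivariant version for compact submanifolds \cite[Appendix~A]{BH3}. All versions known to us require the relation to be open. Closed differential forms are treated in \cite{BH} by passing to primitives, which again solve an open relation.

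Theorem~\ref{thm:main} below allows the relation to be the intersection of an open relation with an underdetermined system of equations, which may be fully nonlinear. It applies to prescribed scalar curvature, to immersions with prescribed volume density and, in a version with mixed orders, to the vacuum constraint equations. Theorem~\ref{thm:sharp} shows that among elliptic symbols our condition on the symbol cannot be weakened.

We work out two consequences for Riemannian metrics. By Corollary~\ref{cor:round}, a metric of constant scalar curvature without local static potentials can be deformed into one with constant sectional curvature near a given point. The scalar curvature does not change, and any open convex curvature condition is preserved. By Corollary~\ref{cor:dense}, a metric whose scalar curvature is nowhere locally constant is a $C^1$-limit of $C^{1,1}$-metrics with the same scalar curvature which are conformally flat on open dense sets.

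The general theorem concerns the following situation.

\begin{setting}\label{setting}
We are given
\begin{enumerate}[\tri]
\item a smooth $n$-manifold $V$, a closed set $V_0\subset V$ and an open set $U\supset V_0$;
\item a smooth fiber bundle $X\to V$ and a smooth real vector bundle $Y\to V$;
\item integers $1\le r\le k$, and $\ell\in\{0,1,\dots,\infty\}$;
\item an open set $\RR\subset J^kX$;
\item an operator $\DD u=\Phi\circ j^ru$, where $\Phi:J^rX\to Y$ is a smooth map over $V$;
\item a smooth section $f_0$ of $X$ which solves $\RR$ and satisfies $\DD f_0=0$;
\item a path $F\in C^\ell([0,1],C^\infty(U,X))$ of solutions of $\RR$ with $\DD F(t)=0$.
\end{enumerate}
The path starts at $f_0|_U$, and $j^{k-1}F(t)|_{V_0}$ does not depend on $t$.
\end{setting}

A section solves $\RR$ if its $k$-jet takes values in $\RR$. Spaces of sections carry the weak topologies. We write $L_u$ for the linearization of $\DD$ at $u$ and $L_u^*$ for its formal adjoint. Our hypotheses on the equation are:
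\begin{enumerate}
\item[(H1)] For all $t\in[0,1]$ and $p\in V_0$, the complexified symbol of order $r$ of $L_{F(t)}$ is surjective at every nonzero $\xi\in T^*_pV\otimes\C$.
\item[(H2)] The equation $L_{f_0}^*v=0$ has no nonzero smooth solution on any open subset of $U\setminus V_0$.
\end{enumerate}
Both are vacuous if $Y=0$, that is, if there is no equation.

\begin{dfn}\label{def:tame}
A point $p\in V_0$ is \emph{tame} if, in some coordinates centered at $p$, there is $c>0$ such that for every $x\notin V_0$ with $|x|<c$ there is a unit vector $\omega$ with
\[
\dist(x+s\omega,V_0)\ge cs\qquad\text{for }0\le s\le c .
\]
The other points of $V_0$ are \emph{wild}.
\end{dfn}

The wild points form a closed set. Submanifolds, with or without boundary, and subcomplexes of smooth triangulations have none. Whatever $V_0$ is, every point of $V_0$ at which $j^kF(t)$ varies with $t$ is tame (Lemma~\ref{lem:wild}).

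\begin{dfn}
Let $W\subset V_0$ be closed. \emph{Local flexibility holds off $W$} if there are an open set $U_0$ with $V_0\setminus W\subset U_0\subset U$ and a continuous path $f:[0,1]\to C^k(V,X)$ such that, for all $t$,
\begin{enumerate}[\tri]
\item $f(t)$ solves $\RR$ and $\DD f(t)=0$ on $V$;
\item $f(0)=f_0$, and $f(t)=f_0$ on $V\setminus U$;
\item $j^kf(t)=j^kF(t)$ along all of $V_0$;
\item $f(t)=F(t)$ on $U_0$;
\item $f$ restricts to an element of $C^\ell([0,1],C^\infty(V\setminus W,X))$.
\end{enumerate}
If this is true for $W=\emptyset$, we say, as in \cite{BH}, that \emph{local flexibility holds}.
\end{dfn}

\begin{thm}\label{thm:main}
In Setting~\ref{setting}, assume \textup{(H1)} and \textup{(H2)}. Then local flexibility holds off the set of wild points of $V_0$. If there are no wild points, or if $Y=0$, then local flexibility holds.
\end{thm}

The case $Y=0$ is the theorem of B\"ar and Hanke for $k\ge1$; for data of finite regularity see Remark~\ref{rem:BH}. In the presence of an equation, neither (H2) nor the exception made for wild points can be omitted (Remarks~\ref{rem:H2} and~\ref{rem:spiral}). For (H1) there is the following converse.

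\begin{thm}\label{thm:sharp}
Let $P(\xi)$ be a matrix of real homogeneous polynomials of degree $r\ge1$ which is surjective for all $\xi\in\R^n\setminus\{0\}$, and let $k\ge r$. The operator $\DD(u,v)=P(\partial)u-v$ on $\R^n$ satisfies \textup{(H2)}, and the following are equivalent:
\begin{enumerate}[(a)]
\item $P(\xi)$ is surjective for all $\xi\in\C^n\setminus\{0\}$;
\item local flexibility holds in every instance of Setting~\ref{setting} with this $\DD$ and $k$ in which $V_0$ is a submanifold.
\end{enumerate}
\end{thm}

\begin{rem}
We first cut off the homotopy parameter with a slowly varying function, an idea taken from \cite{BH}. Then we restore the equation by a correction that vanishes near $V_0$. This scheme of cutting off and correcting, and hypothesis (H2), are modeled on Corvino's work on scalar curvature \cite{Co}; see Delay \cite{De} for other linear operators. Our correction is built from the integral operator of Bogovski\u{\i} \cite{Bo}. Operators of this type were used for the constraint equations by Mao, Oh and Tao \cite{MOT}. Hypothesis (H1) is the finite-dimensional cokernel condition of Isett, Mao, Oh and Tao \cite{IMOT}, who derive from it solution operators with prescribed support in Sobolev spaces. The use of the Nullstellensatz in this context goes back at least to Smith \cite{Sm}.

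The additional difficulty here is that $F(1)$ need not be $C^k$-close to $f_0$ on any neighborhood of $V_0$, while $\RR$ requires pointwise control of the $k$-jet. The cutoff is therefore spread over an unbounded number of scales, across which even the symbol may change. We need a $C^k$-bound for the correction that does not depend on the number of scales. This is Proposition~\ref{prop:correct}.
\end{rem}

Section~\ref{sec:prep} constructs the cutoff and estimates Bogovski\u{\i}'s operator in weighted norms. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, followed by the two counterexamples and by versions for families and for mixed orders. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}, and Section~\ref{sec:appl} contains the applications. A standard H\"older estimate is proved in the appendix.

\section{Slow cutoffs and Bogovski\u{\i} operators}\label{sec:prep}

Some open neighborhood of the image of $f_0$ is diffeomorphic over $V$ to a vector bundle, with $f_0$ corresponding to the zero section. As $F(t)=f_0$ on $V_0$, all $F(t)$ take values in this neighborhood once $U$ has been shrunk. Until the end of the proof of Theorem~\ref{thm:main} we therefore assume that \emph{$X$ is a vector bundle and $f_0=0$}.

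\begin{lem}\label{lem:wild}
If $p\in V_0$ is wild, then $j^kF(t)(p)=0$ for all $t$.
\end{lem}

\begin{proof}
Otherwise some component of a derivative of order $k-1$ of some $F(t)$ vanishes on $V_0$ and has nonzero differential at $p$. Take it as the coordinate $x_n$. Then $V_0\subset\{x_n=0\}$ near $p$, and Definition~\ref{def:tame} is satisfied with $\omega=\pm e_n$.
\end{proof}

\begin{notation}
A \emph{chart at $p\in V_0$} is a diffeomorphism from an open set $O\Subset U$ onto $\R^n$ taking $p$ to $0$, together with trivializations of $X$ and $Y$ over $O$. In a chart, $d(x)$ is the Euclidean distance from $x$ to $V_0\cap O$. Thus $d(x)\le|x|$. We always fix a ball $D=B(0,\lambda)$ with $0<\lambda\le1$. For $x\in D\setminus V_0$ and an integer $j\ge0$ put
\[
u_x(y)=u(x+d(x)y),\qquad |u|_{j,x}=d(x)^{-j}\|u_x\|_{C^{j,1/2}},\qquad \|u\|_j=\sup_{x\in D\setminus V_0}|u|_{j,x}.
\]
Norms of $u_x$ are always taken over the ball $|y|\le\frac12$.
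\end{notation}

Directly from the definition,
\begin{equation}\label{eq:rules}
|au|_{j,x}\le C\|a_x\|_{C^{j,1/2}}|u|_{j,x},\qquad
|\partial^\beta u|_{i,x}\le C\lambda^{j-i-|\beta|}|u|_{j,x}\quad(i+|\beta|\le j).
\end{equation}
In particular $|u|_{k,x}$ controls $j^ku(x)$. If $j^{k-1}u$ vanishes on $V_0$, then Taylor expansion at a point of $V_0$ nearest to $x$ gives
\begin{equation}\label{eq:taylor}
d(x)^{-k}\|u_x\|_{C^{k+1}}\le C\|u\|_{C^{k+1}(\bar B(0,2))}.
\end{equation}
These constants do not depend on $\lambda$. The distance functions of two charts are comparable on compact subsets of the overlap. So if the charts and their balls are indexed by $\nu$ and $\mu$, the chain rule gives
\begin{equation}\label{eq:change}
\|w\|^{(\nu)}_k\le c_{\nu\mu}\|w\|^{(\mu)}_k\qquad\text{for all }w\in C_c^\infty(D_\mu\setminus V_0,X).
\end{equation}
We take $c_{\nu\mu}=0$ if the charts are disjoint.

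\begin{dfn}
Let $\tau:V\to[0,1]$ be smooth and $h\in C^\ell([0,1],C^\infty(V,X))$. The pair $(\tau,h)$ is \emph{$\delta$-slow on $D$} if for all $x\in D\setminus V_0$ and all $t$
\[
\|\tau_x-\tau(x)\|_{C^{k,1/2}}\le\delta\qquad\text{and}\qquad|h(t)-F(t\tau(x))|_{k,x}\le\delta .
\]
\end{dfn}

Thus on each ball $B(x,d(x)/2)$ the section $h(t)$ is close to one fixed member of the path $F$. If $\|w(t)\|_k\le\delta'$ for all $t$, then $(\tau,h+w)$ is $(\delta+\delta')$-slow.

\begin{lem}\label{lem:slow}
Let $(O_\nu)$ be a family of charts, locally finite in $V$, whose balls $D_\nu$ cover $V_0$. Let $U'\subset U$ be an open neighborhood of $V_0$ and let $\delta_\nu>0$. There is a pair $(\tau,h)$ which is $\delta_\nu$-slow on each $D_\nu$ and satisfies:
\begin{enumerate}[(i)]
\item $\tau=1$ near $V_0$ and $\supp\tau\subset U'$;
\item $h(t)=F(t)$ where $\tau=1$, $h(t)=0$ where $\tau=0$, and $h(0)=0$.
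\end{enumerate}
\end{lem}

\begin{proof}
As in \cite{BH}, we first smooth the path variable. Choose $0\le\vartheta\in C_c^\infty((-1,1))$ whose integer translates sum to $1$, and put
\[
G_M(t,s)=\sum_{i=0}^M\vartheta(Ms-i)\,F(ti/M),\qquad s,t\in[0,1].
\]
As $M\to\infty$, this tends to $F(ts)$ in $C^\infty(U,X)$, uniformly in $(t,s)$. Let $G=\sum_\mu\varphi_\mu G_{M_\mu}$, where $(\varphi_\mu)$ is a partition of unity on $U$ with compact supports. Then $G(t,0)=G(0,s)=0$ and $G(t,1)=F(t)$. Moreover, $G$ is smooth in $s$, and $G$ and its $s$-derivatives have vanishing $(k-1)$-jets on $V_0$. By \eqref{eq:taylor} we can fix the $M_\mu$ so large that $|G(t,s)-F(ts)|_{k,x}\le\delta_\nu/2$ for all $\nu$ and all $x\in D_\nu\setminus V_0$.

Given $\tau$ as in (i), put $h(t)(x)=G(t,\tau(x))(x)$ on $U$ and extend by zero. Then (ii) holds. By \eqref{eq:taylor}, the maps $(s,y)\mapsto d(x)^{-k}(\partial_sG(t,s))_x(y)$ are bounded in $C^{k+1}$, uniformly in $t$ and $x\in D_\nu\setminus V_0$. Integrating in $s$ from $\tau(x)$ to $\tau_x(y)$ yields
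\[
|h(t)-G(t,\tau(x))|_{k,x}\le C_\nu\|\tau_x-\tau(x)\|_{C^{k+1}}
\]
whenever the last norm is at most $1$. So it suffices, for given $\eps_\nu>0$, to find $\tau$ as in (i) such that in the chart $O_\nu$
\begin{equation}\label{eq:tau}
|\partial^\beta\tau|\le\eps_\nu d^{-|\beta|}\quad\text{on }B(0,2)\setminus V_0,\qquad1\le|\beta|\le k+1.
\end{equation}

Cover $V_0$ by compact sets $Z_\nu\subset V_0\cap D_\nu$. In $O_\nu$, let $\chi_\rho$ be the indicator function of $\{\dist(\cdot,Z_\nu)\le2\rho\}$, mollified at scale $\rho$. Its derivatives are supported in the shell $\{\rho\le\dist(\cdot,Z_\nu)\le3\rho\}$, where $d\le3\rho$. Hence $|\partial^\beta\chi_\rho|\le C_\beta d^{-|\beta|}$. The shells for $\rho=4^{-i}$ are disjoint. Therefore
\[
\tau_\nu=\frac1{N_\nu}\sum_{i=N_\nu+1}^{2N_\nu}\chi_{4^{-i}}\qquad\text{satisfies}\qquad|\partial^\beta\tau_\nu|\le\frac{C_\beta}{N_\nu}\,d^{-|\beta|}\quad(\beta\ne0).
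\]
It equals $1$ near $Z_\nu$, and for large $N_\nu$ it is supported in $U'\cap D_\nu$. Put $\tau=1-\prod_\nu(1-\tau_\nu)$. Each chart meets only finitely many others, so \eqref{eq:tau} follows from finitely many lower bounds on each $N_\nu$.
\end{proof}

The error $\DD h(t)$ will be moved away from $V_0$ inside sets of the following kind.

\begin{dfn}
A \emph{$\kappa$-patch} in $D=B(0,\lambda)$ is a pair of sets $B\subset A\subset D\setminus V_0$, with $B$ a closed ball of radius $\kappa\lambda$, such that
\[
z\in A\quad\text{and}\quad d(z)\ge\kappa|z-y|\qquad\text{whenever }y\in A,\ b\in B,\ z\in[y,b].
\]
\end{dfn}

\begin{lem}\label{lem:patch}
At a tame point there is a chart, with arbitrarily small domain, and a number $\kappa\in(0,1)$ such that the following holds for all small $\lambda$, with $D'=B(0,\kappa\lambda)$. There are finitely many $\kappa$-patches $(A_i,B_i)$ in $D$ and functions $\zeta_i\in C^\infty(\R^n\setminus V_0)$ with
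\[
\sum_i\zeta_i=1\text{ on }D'\setminus V_0,\qquad D'\cap\supp\zeta_i\subset A_i,\qquad|\partial^\beta\zeta_i|\le C_\beta d^{-|\beta|}.
\]
Here supports are taken in $\R^n\setminus V_0$.
\end{lem}

\begin{proof}
Restrict the coordinates of Definition~\ref{def:tame} to a small ball, and map this ball onto $\R^n$ by a diffeomorphism which is the identity near $0$. The cone condition persists with some $c\le1$. For $x,\omega,s$ as in that condition, $d(x)\le d(x+s\omega)+s\le\frac2c\,d(x+s\omega)$. Consequently
\begin{equation}\label{eq:cone}
d(y+s\omega)\ge cs/2\qquad(0\le s\le c)
\end{equation}
for all $y$ with $|y-x|\le c\,d(x)/4$.

Let $\kappa=c/20$ and $\lambda\le c$. Choose a finite $\kappa$-net $(\omega_i)$ in the unit sphere and put $B_i=\bar B(\lambda\omega_i/2,\kappa\lambda)$. Let $A_i'$ be the set of $y\in D'\setminus V_0$ which satisfy \eqref{eq:cone} for some unit vector $\omega$ with $|\omega-\omega_i|\le\kappa$. Discard the indices with $A_i'=\emptyset$. Let $A_i\subset D$ be the union of all segments from $A_i'$ to $B_i$.

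A point $z=y+\theta(b-y)$ of such a segment is within $3\kappa\lambda\theta$ of $y+\theta\lambda\omega/2$. So \eqref{eq:cone} gives $d(z)\ge2\kappa\lambda\theta$, and $A_i$ misses $V_0$. If $z'=z+\theta'(b'-z)$ with $b'\in B_i$ and $\theta'\in[0,1]$, then $z'=y+\theta''(b''-y)$ for some $b''\in B_i$ and $\theta''\in[\theta',1]$. Thus $z'\in A_i$ and $d(z')\ge2\kappa\lambda\theta'\ge\kappa|z'-z|$. Hence $(A_i,B_i)$ is a $\kappa$-patch.

Finally take a Whitney partition of unity on $\R^n\setminus V_0$, see \cite[Section~1.4]{Ho}. Its members are supported in balls $B(x,c\,d(x)/4)$, their supports have bounded overlap, and their derivatives of order $|\beta|$ are bounded by $C_\beta d^{-|\beta|}$. If such a ball meets $D'$, then $|x|<c$, so its intersection with $D'$ lies in some $A_i'$. Assign the corresponding member to one such $i$, and let $\zeta_i$ be the sum of the members assigned to $i$.
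\end{proof}

Fix a $\kappa$-patch $(A,B)$. Let $\psi\in C_c^\infty(B^\circ)$ with $\int\psi=1$ be obtained from one fixed bump function by translation and scaling. Bogovski\u{\i}'s operator $T=T^\psi=(T_1,\dots,T_n)$ is
\[
Te(x)=\int K(x,z)\,e(x-z)\,dz,\qquad K(x,z)=z\int_0^\infty\psi(x+sz)(1+s)^{n-1}\,ds .
\]
For $e\in C_c^\infty(\R^n)$ the function $Te$ is smooth and satisfies
\begin{equation}\label{eq:div}
\sum_i\partial_iT_ie=e-\psi\int e ,
\end{equation}
see \cite{Bo} or \cite[Section~1.1]{IMOT}. The formula for $K$ shows that $[\partial_i,T^\psi]=T^{\partial_i\psi}$, and that $K(x,x-y)\neq0$ only if $x\in[y,b]$ for some $b\in B$.

Call a compact set $Z$ with $B\subset Z\subset A$ \emph{saturated} if it contains all segments from $Z$ to $B$. Every compact subset of $A$ lies in a saturated set. The space $C^\infty_Z$ of smooth functions supported in a saturated set $Z$ is preserved by each $T_i$.

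\begin{lem}\label{lem:bog}
If $Z$ is saturated and $e\in C_Z^\infty$, then $\|Te\|_{j+1}\le C\|e\|_j$ for all $j\ge0$, where $C$ depends only on $n$, $j$ and $\kappa$. For any other $\psi\in C_c^\infty(B^\circ)$, the same holds for $T^\psi$ with a constant that also depends on $\psi$ and $\lambda$.
\end{lem}

\begin{proof}
Both sides scale in the same way under dilations, so let $\lambda=1$. For $|x|\le2$ the integral defining $K$ extends only over $s\le3/|z|$. Hence for every $R$
\begin{equation}\label{eq:kernel}
|\partial_x^\beta\partial_z^\gamma K(x,z)|\le C_{\beta\gamma R}\,|z|^{1-n-|\gamma|}\qquad(0<|z|\le R).
\end{equation}
Fix $x\in D\setminus V_0$. Put $\rho=d(x)\le1$, $e'(y)=\rho^{-j}e(x+\rho y)$ and $K'(y,z)=\rho^{n-1}K(x+\rho y,\rho z)$. Then $K'$ satisfies \eqref{eq:kernel} for $|y|\le1$ with the same constants, and
\[
\rho^{-j-1}(Te)_x(y)=\int K'(y,y-y')\,e'(y')\,dy'.
\]
On $\bar B(x,3\rho/4)$ the function $d$ is comparable to $\rho$. As $e$ is supported in $D$, the $C^{j,1/2}$-norm of $e'$ on $\{|y'|\le\frac34\}$ is therefore at most $C\|e\|_j$. Also $|e'(y')|\le(1+|y'|)^j\|e\|_j$ everywhere.

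If $|y|\le\frac12$ and the integrand is nonzero, then $x+\rho y$ lies on a segment from $x+\rho y'\in A$ to $B$. By the definition of a patch, $\kappa\rho|y-y'|\le d(x+\rho y)\le2\rho$. So the integral may be restricted to $|y'|\le1+2/\kappa$. In other words, only a bounded range of scales contributes.

Write $e'=\chi e'+(1-\chi)e'$ with a fixed $\chi\in C_c^\infty(B(0,\frac34))$ equal to $1$ on $B(0,\frac58)$. By Lemma~\ref{lem:schauder}, the first summand contributes at most $C\|e\|_j$ to the $C^{j+1,1/2}$-norm. For the second summand we have $\frac18\le|y-y'|\le2+2/\kappa$, and the same bound follows by differentiating under the integral sign.
\end{proof}

For a sequence $I=(i_1,\dots,i_N)$ of length $|I|=N$ write $\partial_I=\partial_{i_1}\cdots\partial_{i_N}$, $\xi_I=\xi_{i_1}\cdots\xi_{i_N}$ and $T_I=T_{i_N}\cdots T_{i_1}$. These operators act componentwise on vector-valued functions. Iterating \eqref{eq:div} and Lemma~\ref{lem:bog} gives
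\begin{equation}\label{eq:iterate}
\sum_{|I|=N}\partial_IT_Ie=e-\Pi e,\qquad \Pi e=\sum_{|I|<N}\partial_I\psi\int T_Ie,\qquad\|T_Ie\|_{j+|I|}\le C\|e\|_j .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $m=k-r$. In a chart, let $P_s=P_s(\partial)$ be the part of order $r$ of $L_{F(s)}$, with coefficients frozen at the origin. If $x\in D\setminus V_0$ and $|u-F(s)|_{k,x}\le1$, then
\begin{align}
|(L_u-L_{F(s)})w|_{m,x}&\le C\,|u-F(s)|_{k,x}\,|w|_{k,x},\label{eq:L1}\\
|(L_{F(s)}-P_s)w|_{m,x}&\le C\lambda\,|w|_{k,x},\label{eq:L2}\\
|\DD u|_{m,x}&\le C\,|u-F(s)|_{k,x},\label{eq:L3}
\end{align}
with $C$ independent of $s$, $x$ and $\lambda$. To see this, note that the coefficients of $L_u$ are smooth functions of $j^ru$. The rescaled jets $(j^rF(s))_x$ are bounded in $C^{m,1/2}$. By \eqref{eq:rules}, they differ from $(j^ru)_x$ by at most $C|u-F(s)|_{k,x}$ in that norm. Composition with a smooth function is Lipschitz on bounded subsets of $C^{m,1/2}$, so \eqref{eq:L1} follows. In \eqref{eq:L2}, the rescaled coefficients of order $r$ are $O(\lambda)$ in $C^{m,1/2}$, and the terms of lower order gain a factor $\lambda$ from \eqref{eq:rules}. These two estimates imply $|L_uw|_{m,x}\le C|w|_{k,x}$. Integration along the segment from $F(s)$ to $u$ now gives \eqref{eq:L3}, since $\DD F(s)=0$.

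By the support of a path of sections we mean the closure of the union of their supports.

\begin{prop}\label{prop:correct}
Assume \textup{(H1)} and \textup{(H2)}, and let $p\in V_0$ be tame. There are a chart at $p$ with arbitrarily small domain $O$, balls $D'\subset D$ about the origin, a compact set $\hat B\subset O\setminus V_0$ and constants $\eta,\Lambda>0$ with the following property.

Let $(\tau,h)$ be $\eta$-slow on $D$, with $\tau=0$ on $\hat B$. Let $E\in C^\ell([0,1],C^\infty(V,Y))$ have compact support in $D'\setminus V_0$ and satisfy $\|E(t)\|_m\le\eta$ for all $t$. Then there is $w\in C^\ell([0,1],C^\infty(V,X))$ with compact support in $D\setminus V_0$ such that
\[
\DD(h(t)+w(t))=\DD h(t)+E(t)\qquad\text{and}\qquad\|w(t)\|_k\le\Lambda\|E(t)\|_m .
\]
\end{prop}

\begin{proof}
Take the chart and $\kappa$ from Lemma~\ref{lem:patch}.

\step1 We invert the frozen operators up to finite rank.

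Fix $s$. By (H1), the maximal minors of $P_s(\xi)$ have no common complex zero except $0$. By the Nullstellensatz, the ideal they generate contains all monomials of some degree $N\ge r$. By Cramer's rule, each maximal minor times the identity matrix has the form $P_sQ$ with a polynomial matrix $Q$. Taking real and homogeneous parts, we see that multiplication by $P_s(\xi)$ maps the real homogeneous polynomial vectors of degree $N-r$ onto those of degree $N$.

This property is open in $s$ and passes from $N$ to $N+1$. So one $N$ serves for all $s\in[0,1]$. A continuous family of surjective linear maps has a continuous right inverse. We obtain matrices $Q_I(s,\xi)$, $|I|=N$, homogeneous of degree $N-r$ in $\xi$ and continuous in $s$, with $P_s(\xi)Q_I(s,\xi)=\xi_I\id$.

Replace the $Q_I$ by uniformly close matrices of the same kind which are smooth in $s$. For a $\kappa$-patch, a saturated set $Z$ and $e\in C_Z^\infty$ put
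\[
S_se=\sum_{|I|=N}Q_I(s,\partial)\,T_Ie .
\]
By \eqref{eq:rules} and \eqref{eq:iterate}, if the approximation is close enough, then
\[
\|S_se\|_k\le C\|e\|_m,\qquad\|P_sS_se-(e-\Pi e)\|_m\le\tfrac18\|e\|_m .
\]
Neither $C$ nor the required closeness depends on $\lambda$, on the patch or on $Z$.

\step2 We fix $\lambda$ and reduce to a single patch.

By \eqref{eq:L2} we can fix $\lambda$ so small that
\begin{equation}\label{eq:frozen}
\|L_{F(s)}S_se-(e-\Pi e)\|_m\le\tfrac14\|e\|_m\qquad\text{for all }s.
\end{equation}
We also require that Lemma~\ref{lem:patch} applies and that the symbol of $L_{f_0}$ is surjective at all nonzero real covectors over $D$. The lemma provides $D'$ and splits $E$ into finitely many pieces $\zeta_iE$. Each has compact support in $A_i$, and $\|\zeta_iE(t)\|_m\le C\|E(t)\|_m$. We can treat the pieces one after the other, because adding a small correction to $h$ leaves the pair slow.

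It therefore suffices to find $\hat B$, $\eta$ and $\Lambda$ for one patch $(A,B)$ and for $E$ supported in a saturated set $Z$. In Steps 3 and 4, constants may depend on $\lambda$ and on the patch, but not on $Z$, $\tau$, $h$ or $\eta\le1$.

\step3 We construct an approximate right inverse.

The space $L_{f_0}C_c^\infty(B^\circ,X)$ is dense in $C_c^\infty(B^\circ,Y)$ for the norm $\|\cdot\|_m$. Indeed, a bounded functional that annihilates it is a distribution $v$ on $B^\circ$ with $L_{f_0}^*v=0$. It is smooth because $L_{f_0}L_{f_0}^*$ is elliptic, and so it vanishes by (H2). Hence there are matrix-valued $v_I\in C_c^\infty(B^\circ)$ with $L_{f_0}v_I$ so close to $\partial_I\psi\cdot\id$ that
\begin{equation}\label{eq:finite}
S'e=\sum_{|I|<N}v_I\int T_Ie\qquad\text{satisfies}\qquad\|L_{f_0}S'e-\Pi e\|_m\le\tfrac18\|e\|_m .
\end{equation}
Let $\hat B=\{x\in\bar D: d(x)\ge\frac12\min_Bd\}$. For $(\tau,h)$ as in the statement define
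\[
(S(t)e)(x)=(S_{t\tau(x)}e)(x)+(S'e)(x).
\]
This operator preserves the property of being supported in $Z$.

Fix $x\in D\setminus V_0$ and put $s=t\tau(x)$. The coefficients of the $Q_I$ are smooth in $s$ and $\|\tau_x-\tau(x)\|_{C^{k,1/2}}\le\eta$. So \eqref{eq:rules} and \eqref{eq:iterate} give
\[
|S(t)e-S_se-S'e|_{k,x}\le C\eta\|e\|_m .
\]
In particular $\|S(t)e\|_k\le C_1\|e\|_m$ for a constant $C_1$. If $\bar B(x,d(x)/2)$ meets $B$, then $x\in\hat B$ and hence $s=0$. Otherwise $S'e$ vanishes on this ball. In both cases $L_{F(s)}S'e=L_{f_0}S'e$ there. Now \eqref{eq:frozen} and \eqref{eq:finite} yield
\[
|L_{F(s)}S(t)e-e|_{m,x}\le(\tfrac38+C\eta)\|e\|_m .
\]
If $\|w\|_k\le2C_1\eta$, then $|h(t)+w-F(s)|_{k,x}\le(1+2C_1)\eta$. By \eqref{eq:L1} we can thus fix $\eta$ so small that
\begin{equation}\label{eq:half}
\|L_{h(t)+w}S(t)e-e\|_m\le\tfrac12\|e\|_m\qquad\text{whenever }e\in C_Z^\infty,\ \|w\|_k\le2C_1\eta .
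\end{equation}

\step4 We solve the equation by iteration.

We suppress $t$ from the notation. Put $e_0=0$, $w_i=Se_i$ and
\begin{equation}\label{eq:picard}
e_{i+1}=e_i+E+\DD h-\DD(h+w_i).
\end{equation}
As $\DD$ is local, all $e_i$ and $w_i$ belong to $C^\ell([0,1],C_Z^\infty)$. We have $e_1=E$ and
\[
e_{i+1}-e_i=\int_0^1\big(\id-L_{h+(1-\theta)w_{i-1}+\theta w_i}S\big)(e_i-e_{i-1})\,d\theta .
\]
By \eqref{eq:half} and induction, $\|e_{i+1}-e_i\|_m\le2^{-i}\|E\|_m$ and $\|w_i\|_k\le2C_1\|E\|_m$. On $C_Z^\infty$ the norm $\|\cdot\|_j$ is equivalent to the $C^{j,1/2}$-norm. So the $w_i$ converge in $C^{k,1/2}$, uniformly in $t$. Their limit $w$ is supported in $Z$, solves the equation, and satisfies the estimate with $\Lambda=2C_1$.

\step5 We prove that $w$ has the asserted regularity.

Let $\partial^\alpha$ be a derivative in $(t,x)$ of order at most $\ell$ in $t$. We show by induction on $|\alpha|$ that $\partial^\alpha e_i$ converges in $C^{m,1/2}$ and $\partial^\alpha w_i$ converges in $C^{k,1/2}$, uniformly in $t$. The case $\alpha=0$ is Step 4.

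The operator $S$ is built from derivatives, multiplications by smooth functions of $(t,x)$, operators $T^\psi$, and operators $u\mapsto v\int u$. The commutator of a derivative with any of these is zero or of the same kind. By Lemma~\ref{lem:bog},
\[
\partial^\alpha w_i=S\partial^\alpha e_i+\sum_{\gamma<\alpha}S_{\alpha\gamma}\partial^\gamma e_i,
\]
where the $S_{\alpha\gamma}$ are bounded on $C_Z^\infty$ from $C^{m,1/2}$ to $C^{k,1/2}$, uniformly in $t$. So it suffices to treat $y_i=\partial^\alpha e_i$.

By the chain rule, $\partial^\alpha\DD(h+w_i)-L_{h+w_i}\partial^\alpha w_i$ is a smooth function of the $r$-jets of the $\partial^\gamma h$ with $\gamma\le\alpha$ and of the $\partial^\gamma w_i$ with $\gamma<\alpha$. Differentiating \eqref{eq:picard} therefore gives
\[
y_{i+1}=M_iy_i+R_i,\qquad M_i=\id-L_{h+w_i}S,
\]
where $R_i$ is supported in $Z$ and converges by the induction hypothesis. The $M_i$ converge in the operator norm of $(C_Z^\infty,\|\cdot\|_m)$, uniformly in $t$, and have norm at most $\frac12$ by \eqref{eq:half}. Hence $(y_i)$ is bounded, and the finite number $a=\limsup_{i,j\to\infty}\sup_t\|y_i-y_j\|_m$ satisfies $a\le a/2$. Thus $a=0$.
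\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a fiber norm on $J^kX$. Choose a continuous function $\eps:U\to(0,\infty)$ such that $\RR$ contains every $k$-jet at $x$ which is within $\eps(x)$ of some $j^kF(s)(x)$.

\step1 Assume that there are no wild points. We first cut off.

Take a family of open sets, relatively compact in $U$ and locally finite in $V$, and in each of them a compact subset of $V_0$, such that these compact sets cover $V_0$. Cover each compact set by finitely many balls $D'$ from Proposition~\ref{prop:correct}, with $O$ inside the corresponding open set. We obtain a locally finite family of charts $O_\nu$, $\nu=1,2,\dots$, with data $D_\nu'$, $D_\nu$, $\hat B_\nu$, $\eta_\nu$, $\Lambda_\nu$. Choose $\varphi_\nu\in C_c^\infty(D_\nu')$ with $\sum\varphi_\nu=1$ on an open neighborhood $U'$ of $V_0$. Shrink $U'$ so that it misses the closed set $\bigcup\hat B_\nu$.

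For numbers $\delta_\nu\in(0,1]$ to be chosen, take $(\tau,h)$ from Lemma~\ref{lem:slow} and put $E(t)=\DD h(t)$. Then $E(0)=0$, and the support of $E$ lies in $U'\setminus V_0$. By \eqref{eq:L3}, $\|\varphi_\nu E(t)\|_m^{(\nu)}\le c_\nu\delta_\nu$ with $c_\nu$ independent of all $\delta_\mu$.

\step2 We restore the equation.

With the constants from \eqref{eq:change} put
\[
\delta_\nu'=\delta_\nu+\sum_\mu c_{\nu\mu}\Lambda_\mu c_\mu\delta_\mu .
\]
We require that $c_\nu\delta_\nu\le\eta_\nu$ and $\delta'_\nu\le\eta_\nu$. We also require that, for $x\in D_\nu\setminus V_0$, the inequality $|u|_{k,x}\le\delta_\nu'$ implies $|j^ku(x)|<\eps(x)$. As each chart meets only finitely many others, finitely many upper bounds on each $\delta_\mu$ achieve all this.

Apply Proposition~\ref{prop:correct} in the charts $O_1,O_2,\dots$ in turn. In $O_\nu$ we use the pair $(\tau,h+w_1+\dots+w_{\nu-1})$ and the right-hand side $-\varphi_\nu E$, and we call the correction $w_\nu$. This is possible because, by \eqref{eq:change}, all these pairs are $\delta_\mu'$-slow on every $D_\mu$. The locally finite sum $f=h+\sum w_\nu$ belongs to $C^\ell([0,1],C^\infty(V,X))$, and
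\[
\DD f(t)=\Big(1-\sum_\nu\varphi_\nu\Big)E(t)=0 .
\]
We have $f(0)=0$, because $E(0)=0$ forces $w_\nu(0)=0$. The supports of the $w_\nu$ form a locally finite family of compact subsets of $U\setminus V_0$. So $f(t)=0$ outside $U$, and $f(t)=F(t)$ on a neighborhood of $V_0$ independent of $t$. The pair $(\tau,f)$ is $\delta'_\nu$-slow on $D_\nu$, and $\tau$ and $f$ are supported in $\bigcup D_\nu$. Thus
\begin{equation}\label{eq:close}
|j^kf(t)(x)-j^kF(s)(x)|<\eps(x)\qquad\text{for }x\in U\text{ and }s=t\tau(x).
\end{equation}
Hence $f(t)$ solves $\RR$, and local flexibility holds.

\step3 Assume that $Y=0$ and that $V_0$ is arbitrary.

No correction is needed. Lemma~\ref{lem:slow} does not use tameness. Applied to any locally finite family of charts whose balls cover $V_0$, with small $\delta_\nu$, it gives $f=h$ satisfying \eqref{eq:close}.

\step4 Finally, let the set $W$ of wild points be nonempty.

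Steps 1 and 2 apply to the manifold $V\setminus W$, its closed subset $V_0\setminus W$ and the neighborhood $U\setminus W$. We use them with $\eps(x)\le\dist(x,W)$, for some metric on $V$, and extend $f(t)$ by zero over $W$. By \eqref{eq:close} and Lemma~\ref{lem:wild}, $j^kf(t)(x)\to0$ uniformly in $t$ as $x$ approaches a point of $W$.

If a function is $C^1$ off $W$ and tends to zero at $W$ together with its differential, then its extension by zero is $C^1$ with vanishing differential on $W$. This follows from the mean value theorem on the segment from $x$ to a nearest point of $W$, in local coordinates. We apply it to the derivatives of $f(t)$ of order less than $k$. Thus $f$ is a continuous path in $C^k(V,X)$, and $j^kf(t)=j^kf_0=j^kF(t)$ on $W$. In particular $\RR$ and the equation hold on $W$ as well.
\end{proof}

\begin{rem}\label{rem:BH}
If $Y=0$, smoothness of $F(t)$ is not needed. Estimate \eqref{eq:taylor} and Lemma~\ref{lem:slow} hold, with the same proofs, if both $C^{k+1}$ and $C^{k,1/2}$ are replaced by $C^k$, and $h$ is as regular as $F$. For a vector bundle $X$ we can apply this to $F-f_0$. With the reduction to vector bundles made in \cite{BH}, this reproves \cite[Theorem~1.2]{BH} for $k\ge1$ in all regularity classes, without generalized tangent spaces.
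\end{rem}

\begin{rem}\label{rem:H2}
Theorem~\ref{thm:main} fails without (H2), even for a point. Consider the equation $\scal_g=0$ on $\R^n$, $n\ge3$, which satisfies (H1) by Section~\ref{sec:equations}. Let $k=2$, $\RR=J^2X$, $V_0=\{0\}$, and let $U$ be the unit ball. The metrics $F(t)=(1+tx_1x_2)^{4/(n-2)}g_{\rm eucl}$ are scalar flat, because $x_1x_2$ is harmonic. They have the same $1$-jet at $0$, and $F(1)$ has nonzero Ricci curvature there. An extension $f(1)$ would be Euclidean outside $U$. It would thus give a scalar flat metric on a torus which is not flat, contradicting \cite{GL}.
\end{rem}

\begin{rem}\label{rem:spiral}
At wild points the germ of $F$ cannot in general be prescribed, even for a linear equation. Let $V=\R\times\R/2\pi\mathbb Z$ with coordinates $(y,\theta)$. Let $V_0$ be the union of $\{y\le0\}$ and the spiral $\{y>0,\ \theta\equiv1/y\}$. On $V\setminus V_0$, let $\sigma\in(0,2\pi)$ represent $\theta-1/y$ and put $u=e^{\sigma+1/y}$. Then $d\sigma=d\theta+y^{-2}dy$ and $du=u\,d\theta$. For $\eps>0$ consider the operator on $1$-forms
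\[
\DD\omega=d\omega+a\wedge\omega,\qquad a=d\theta+\eps e^{-2/y}d\sigma .
\]
The form $a$ extends smoothly to $V$, with $a=d\theta$ for $y\le0$. Let $k=r=1$. The symbol $\omega\mapsto\xi\wedge\omega$ satisfies (H1). The adjoint equation $dv=va$ implies $v\,da=0$, and $da\ne0$ for $y>0$. So (H2) holds.

Choose $\chi\in C_c^\infty((0,2\pi))$ with $\int\chi=1$. The form $\gamma=u^{-1}\chi(\sigma)\,d\sigma$, extended by zero, is smooth and bounded, and $\DD\gamma=0$. Put $f_0=0$, $F(t)=t\gamma$ and $\RR=\{|\omega|<M\}$ with $M>\sup|\gamma|$. Let $U$ meet the circle $\{y=1\}$ in an arc of length $\eps$.

Suppose that a $C^1$-solution $f(1)$ of $\RR$ and of the equation vanishes outside $U$ and equals $\gamma$ near all of $V_0$. Then $w=\gamma-f(1)$ vanishes near $V_0$, $|w|\le2M$, and
\[
d(uw)=-\eps\,ue^{-2/y}d\sigma\wedge w .
\]
The form $ue^{-2/y}d\sigma$ is bounded. So Stokes' theorem on $\{y\le1\}$ gives $\int_{y=1}uw=O(\eps)$. But $\int_{y=1}u\gamma=1$, while $\int_{y=1}uf(1)=O(\eps)$ by the choice of $U$. This is impossible for small $\eps$.
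\end{rem}

\begin{addendum}
Let $X$ be a vector bundle. Let $f_0$ and $F$ depend continuously on a parameter in a compact Hausdorff space, with the assumptions of Theorem~\ref{thm:main} satisfied for each parameter value. Then $f$ can be chosen to depend continuously on the parameter, with $U_0$ fixed. It is constant in $t$ whenever $F$ is.
\end{addendum}

\begin{proof}
After subtracting $f_0$, the map $\Phi$ depends continuously on the parameter in the $C^\infty$-topology. By compactness, $\eps$, $N$, the cutoff $\tau$ and all constants can be chosen uniformly. The $Q_I$ are continuous in the parameter, and remain so when mollified in $s$. Functions $v_I$ that satisfy \eqref{eq:finite} with $\frac1{16}$ for one parameter value satisfy it with $\frac18$ for nearby values. The condition is convex, so a partition of unity on the parameter space gives a continuous choice. The iteration \eqref{eq:picard} and its derivatives then converge uniformly in the parameter. If $F$ is constant in $t$, then $h$, $E$ and all $w_\nu$ vanish.
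\end{proof}

\begin{addendum}\label{add:mixed}
Theorem~\ref{thm:main} holds for systems of mixed order, in the following sense. Let $X=X_1\times_V\dots\times_VX_q$, let $r_a\ge1$, and let $k_a=r_a+m$ with $m\ge0$. Read $j^ru$, $j^{k-1}u$ and $j^ku$ as the tuples of jets of the components $u_a$ of orders $r_a$, $k_a-1$ and $k_a$. In \textup{(H1)}, take the symbol of order $r_a$ on the $a$-th component.
\end{addendum}

\begin{proof}
Use the norm $\sum_a|u_a|_{k_a,x}$ for sections of $X$, and the order $\max k_a$ in the conditions on $\tau$. Lemmas~\ref{lem:wild} and~\ref{lem:slow} and estimates \eqref{eq:L1}--\eqref{eq:L3} follow componentwise. In Step 1 of Proposition~\ref{prop:correct}, take the homogeneous part of degree $N-r_a$ in the $a$-th block of rows of $Q_I$. By \eqref{eq:iterate}, the $a$-th component of $S_se$ is then bounded in $\|\cdot\|_{k_a}$ by $C\|e\|_m$. The rest of the proof is unchanged.
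\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

The adjoint $\phi\mapsto(P(\partial)^*\phi,-\phi)$ is injective, so (H2) holds. The symbol of $\DD$ is $(P(\xi),0)$. Thus (a) implies (b) by Theorem~\ref{thm:main}.

Suppose that (a) fails, so that $aP(\xi^0)=0$ for some $\xi^0\in\C^n\setminus\{0\}$ and some complex row vector $a\neq0$. The covector $\xi^0$ is not a multiple of a real one. After a real linear change of coordinates, $\xi^0=(1,i,0,\dots,0)$. Then
\begin{equation}\label{eq:factor}
aP(\xi)=(\xi_1+i\xi_2)\,R(\xi_1,\xi_2)+\sum_{l\ge3}\xi_lR_l(\xi)
\end{equation}
with rows $R$, $R_l$ that are homogeneous of degree $r-1$. Let $P^0$ be the restriction of $P$ to the $(\xi_1,\xi_2)$-plane and put $j=k-r+1$.

\step1 There is a real homogeneous polynomial vector $q(x_1,x_2)$ of degree $k$ with $P(\partial)q=0$ for which the constant $\partial_1^jR(\partial)q$ is nonzero.

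Otherwise the functional $\partial_1^jR(\partial)$ vanishes on the kernel of $P^0(\partial)$ in degree $k$, hence on its complexification. It then factors through $P^0(\partial)$. This means that $\xi_1^jR=bP^0$ for a polynomial row $b$. By \eqref{eq:factor},
\[
\big(\xi_1^j\,a-(\xi_1+i\xi_2)\,b\big)P^0=0 .
\]
Since $P^0$ is surjective at nonzero real points, the bracket vanishes identically. At $(1,i)$ this gives $a=0$, a contradiction.

\step2 We construct a deformation that does not extend.

Write $z=x_1+ix_2$ and $x'=(x_3,\dots,x_n)$. Put $V_0=\{z=0\}$, $U=\{|z|<\eps\}$ with $\eps\le1$, $f_0=0$ and $F(t)=(tq,0)$. Let $\RR$ require that all derivatives of order at most $k$ have norm less than $M$. We fix $M$ so that $(q,0)$ solves $\RR$ over $\{|z|\le1\}$.

Suppose that local flexibility holds, and let $f(1)=(u,v)$. Fix $\varphi\in C_c^\infty(\R^{n-2})$ with integral $1$; for $n=2$, omit the integrations in $x'$. The function $H(z)=\int\varphi\,R(\partial)u\,dx'$ is supported in $\{|z|\le\eps\}$. By \eqref{eq:factor} and integration by parts,
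\[
(\partial_1+i\partial_2)H=g,\qquad g=\int\Big(\varphi\,av+\sum_{l\ge3}\partial_l\varphi\;R_l(\partial)u\Big)dx' .
\]
The relation $\RR$ gives $\|g\|_{C^j}\le CM$ with $C$ independent of $\eps$. By the Cauchy--Pompeiu formula, $\partial_1^jH=\frac1{2\pi z}*\partial_1^jg$. As $g$ is supported in $\{|z|\le\eps\}$, we get $|\partial_1^jH(0)|\le CM\eps$. On the other hand, $u$ and $q$ have the same $k$-jet along $V_0$, so $\partial_1^jH(0)=\partial_1^jR(\partial)q\ne0$. For small $\eps$ this is a contradiction, and (b) fails. \qed

\section{Applications}\label{sec:appl}

\subsection{Geometric equations}\label{sec:equations}
Let $n\ge2$. In the following examples every solution satisfies (H1).

\emph{Prescribed volume density.} For immersions $f$ of $V$ into a Riemannian manifold $(M,g_M)$, consider the equation $\det(f^*g_M)/\det(f_0^*g_M)=1$. Its linearization at a solution is $w\mapsto2(\operatorname{div}w^\top-\langle H,w\rangle)$, where $H$ is the mean curvature vector. The symbol $w\mapsto2\xi(w^\top)$ is onto for all complex $\xi\neq0$. The adjoint equation is $\operatorname{grad}v+vH=0$. Its tangential and normal parts show that (H2) holds if no open piece of $f_0$ is minimal.

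\emph{Prescribed scalar curvature.} The equation $\scal_g=\sigma$ has the symbol $h\mapsto h(\xi,\xi)-g(\xi,\xi)\tr h$. For complex $\xi\ne0$ this is nonzero, because $\xi\otimes\xi$ has rank one and so is not a multiple of $g$. The adjoint equation is
\[
\nabla^2v-(\Delta v)g-v\operatorname{Ric}=0 ,
\]
where $\Delta=\tr\nabla^2$. Its nonzero solutions on open sets are the \emph{local static potentials}. Taking the divergence gives the well-known identity $v\,d\sigma=0$. So (H2) holds for every solution if $\sigma$ is not constant on any nonempty open set.

\emph{Vacuum constraints.} The equations $\scal_g-|K|^2+(\tr K)^2=0$ and $\operatorname{div}K-d\tr K=0$ for a pair $(g,K)$ fall under Addendum~\ref{add:mixed} with $(r_1,r_2)=(2,1)$. The symbol is the direct sum of the previous one and of $h\mapsto(h-(\tr h)g)(\xi,\cdot)$, which is onto for all complex $\xi\neq0$. Here (H2) means that there are no local Killing initial data.

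\subsection{Deforming Riemannian metrics}
Let $n\ge3$ and let $X$ be the bundle of Riemannian metrics. The next two corollaries are versions of results in \cite[Section~6]{BH} in which the scalar curvature is held fixed. The local deformations come from the following lemma.

\begin{lem}\label{lem:local}
Let $g$ and $\gamma$ be smooth metrics near $p$ with the same $1$-jet and the same scalar curvature at $p$. Let $\RR\subset J^2X$ be an open set containing the segment from $j^2g(p)$ to $j^2\gamma(p)$. On some neighborhood $U$ of $p$ there is a path $F\in C^0([0,1],C^\infty(U,X))$ of solutions of $\RR$ with
\[
F(0)=g,\qquad j^1F(t)(p)=j^1g(p),\qquad\scal_{F(t)}=\scal_g ,
\]
such that $F(1)$ is conformal to $\gamma$. If $\scal_\gamma=\scal_g$ near $p$, then $F(1)=\gamma$.
\end{lem}

\begin{proof}
Put $\gamma_t=(1-t)g+t\gamma$. For a fixed $1$-jet the curvature is affine in the $2$-jet, so $\scal_{\gamma_t}(p)=\scal_g(p)$. In coordinates which are centered and orthonormal at $p$, put $\phi(x)=\rho^2v(x/\rho)$ and
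\[
\Psi(\rho,t,v)(y)=\big(\scal_{e^{2\phi}\gamma_t}-\scal_g\big)(\rho y),\qquad|y|\le1 .
\]
This is a smooth function of $(t,\rho y,\rho^2v,\rho\,\partial v,\partial^2v)$. So $\Psi$ extends smoothly to $\rho=0$ as a map from $C^{2,1/2}$ to $C^{0,1/2}$, and $\Psi(0,t,v)=-2(n-1)\Delta v$ with the Euclidean Laplacian. Solving the Dirichlet problem and subtracting the affine Taylor polynomial at $0$ gives a bounded right inverse $\Gamma$ of $\Delta$ with $j^1(\Gamma e)(0)=0$.

By the implicit function theorem, for small $\rho$ and all $t$ there is a unique small $e$ with $\Psi(\rho,t,\Gamma e)=0$. It is continuous in $t$, tends to zero uniformly as $\rho\to0$, and vanishes if $\scal_{\gamma_t}=\scal_g$ on $B(0,\rho)$. By interior elliptic estimates, the corresponding functions $\phi_t$ form a continuous path in $C^\infty(B(0,\rho))$. Their $1$-jets vanish at $p$, and their $2$-jets at $p$ tend to zero with $\rho$. Take $F(t)=e^{2\phi_t}\gamma_t$ for small $\rho$, restricted to a small neighborhood of $p$.
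\end{proof}

\begin{cor}\label{cor:round}
Let $\mathcal C$ be an open, convex, $O(n)$-invariant set of algebraic curvature tensors. Let $g$ be a smooth metric on $V$ with curvature in $\mathcal C$, and let $U$ be an open neighborhood of a point $p$ in which $g$ has no local static potentials. Then there is a continuous path of smooth metrics $g_t$, starting at $g$, such that
\begin{enumerate}[\tri]
\item $\scal_{g_t}=\scal_g$ on $V$, the curvature of $g_t$ lies in $\mathcal C$, and $g_t=g$ outside $U$;
\item $g_1$ is conformally flat near $p$;
\item if $\scal_g$ is constant near $p$, then $g_1$ has constant sectional curvature near $p$.
\end{enumerate}
\end{cor}

\begin{proof}
In normal coordinates for $g$ at $p$, let $\gamma$ be the metric of constant sectional curvature $\scal_g(p)/(n(n-1))$ in its normal form. Its curvature tensor at $p$ is the $O(n)$-average of that of $g$, so it lies in $\mathcal C$. By convexity, Lemma~\ref{lem:local} applies to the relation defined by $\mathcal C$. Now use Theorem~\ref{thm:main} with $V_0=\{p\}$ and $k=r=2$.
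\end{proof}

\begin{exa}
Let $g$ be the Fubini--Study metric on $\C P^2$, with $1\le\sec\le4$. On an Einstein manifold the static equation reads $\nabla^2v=-cvg$ with $c=\scal/(n(n-1))$. It forces all planes containing $\operatorname{grad}v$ to have curvature $c$. On $\C P^2$ this gives $dv=0$ and then $v=0$. So $g$ can be deformed, inside any ball, into a metric which is round near the center. Throughout, the scalar curvature keeps its constant value and $1-\eps<\sec<4+\eps$, for any given $\eps>0$.
\end{exa}

\subsection{Approximations with fixed scalar curvature}

\begin{cor}\label{cor:dense}
Let $g$ be a smooth metric on $V$ whose scalar curvature is not constant on any nonempty open set. Every strong $C^1$-neighborhood of $g$ contains a $C^{1,1}_{\rm loc}$-metric $\hat g$ which is smooth and locally conformally flat on an open dense set and satisfies $\scal_{\hat g}=\scal_g$ almost everywhere.
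\end{cor}

\begin{proof}
We use the iteration scheme of \cite[Section~5]{BH}. Choose an open neighborhood $\mathcal N\subset J^1X$ of the image of $j^1g$, whose closure is compact over compact sets, such that all $C^1$-metrics with $1$-jets in $\overline{\mathcal N}$ lie in the given neighborhood.

A $1$-jet $\omega\in\mathcal N$ at $p$ becomes Euclidean after a quadratic change of coordinates. In the new coordinates let $\gamma_\omega$ be the metric of constant sectional curvature $\scal_g(p)/(n(n-1))$ in its normal form. These choices can be made so that $j^2\gamma_\omega(p)$ is bounded over compact subsets of $V$. Hence there is a continuous function $M$ on $V$ such that
\[
\RR=\{j^2u(p): j^1u(p)\in\mathcal N,\ |j^2u(p)|<M(p)\}
\]
contains all $j^2g(p)$ and all $j^2\gamma_\omega(p)$. This relation is open, and it is convex over each $1$-jet.

Let $(N_i)_{i\ge1}$ be a countable base of nonempty open sets. We start with $g_0=g$ and $Z_0=\emptyset$. We construct smooth solutions $g_i$ of $\RR$ with $\scal_{g_i}=\scal_g$ and increasing compact sets $Z_i$, such that $Z_i^\circ$ meets $N_i$ and $g_i$ is locally conformally flat on $Z_i^\circ$. If $N_i\subset Z_{i-1}$, we change nothing. Otherwise pick $p\in N_i\setminus Z_{i-1}$ and put $\omega=j^1g_{i-1}(p)$. Apply Lemma~\ref{lem:local} to $g_{i-1}$, to $\gamma_\omega$ and to the relation $\RR\cap\{|j^1u-j^1g_{i-1}|<2^{-i}\}$, with $U$ disjoint from $Z_{i-1}$. By Section~\ref{sec:equations}, (H1) and (H2) hold. Theorem~\ref{thm:main} gives $g_i=f(1)$. Let $Z_i$ be the union of $Z_{i-1}$ and a small closed ball about $p$.

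The $g_i$ converge in $C^1$ to a metric $\hat g$ with $1$-jets in $\overline{\mathcal N}$. It equals $g_i$ on $Z_i$, and $\bigcup Z_i^\circ$ is dense. The second derivatives of the $g_i$ are locally uniformly bounded. So $\hat g\in C^{1,1}_{\rm loc}$, and these derivatives converge weak-$*$ in $L^\infty_{\rm loc}$. Scalar curvature is affine in the second derivatives, with coefficients that are continuous in the $1$-jet. The equation $\scal_{g_i}=\scal_g$ therefore passes to the limit.
\end{proof}

On $\C P^2$, for instance, $\hat g$ cannot be $C^2$. Its Weyl tensor would then vanish everywhere, and so would the signature.

\appendix
\section{A H\"older estimate}

\begin{lem}\label{lem:schauder}
Let $K(x,z)$ be smooth and satisfy \eqref{eq:kernel} for $|x|\le1$ and $0<|z|\le4$. For $e\in C_c^\infty(B(0,1))$ put $u(x)=\int K(x,z)e(x-z)\,dz$. Then $\|u\|_{C^{j+1,1/2}(B(0,1))}\le C\|e\|_{C^{j,1/2}}$, where $C$ depends only on $n$, $j$ and the constants in \eqref{eq:kernel}.
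\end{lem}

\begin{proof}
The $x$-derivatives of $K$ satisfy the same bounds. So differentiation under the integral sign reduces the claim to $j=0$. Let $\|e\|_{C^{0,1/2}}=1$. With a dyadic partition of unity write $K=\sum_{i\ge0}K_i$ for $0<|z|\le2$, where $K_i$ is supported in $2^{-i}\le|z|\le2^{2-i}$. Let $u_i$ be the corresponding part of $u$. Then $|u_i|\le C2^{-i}$. For $|\beta|\in\{1,2\}$,
\[
\partial^\beta u_i(x)=\int\partial_x^\beta\big[K_i(x,x-y)\big]\big(e(y)-e(x)\big)\,dy+e(x)\,\partial_x^\beta\!\int K_i(x,z)\,dz .
\]
The first term is at most $C2^{i(|\beta|-3/2)}$ and the second at most $C2^{-i}$. Hence $|\partial u_i|\le C2^{-i/2}$ and
\[
|\partial u_i(x)-\partial u_i(x')|\le C\min\{2^{-i/2},\,2^{i/2}|x-x'|\}.
\]
The sum of the right-hand sides over $i$ is at most $C|x-x'|^{1/2}$.
\end{proof}

\end{document}
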